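\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\bv}{\mathsf{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CLim}{C_{\mathit{Lim}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Optimal Restricted Nmatrix semantics\\ for da Costa's $C_n$ logics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coniglio and Toledo characterized each of da Costa's calculi $C_n$ by a restricted non-deterministic matrix (RNmatrix) with $n+2$ truth-values. Its restrictions inspect four formulas at a time, and every row of its truth-tables extends to a valuation. We determine how far these numbers can be lowered, among all RNmatrices that have this extension property and finitely many schematic restrictions. The least number of truth-values is exactly three, for every finite $n$. With $k\geq 3$ values, the least number of formulas that the restrictions must inspect is $\log_{k-1}n+O(1)$. With restrictions inspecting $r\geq3$ formulas, the least number of values is $\Theta(n^{1/(r-2)})$. All the implied constants are absolute. For the last calculus of the hierarchy, $C_\omega$, no finite number of values suffices. We also give a finite axiomatization of the finitary part of the deductive limit of the hierarchy.
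\end{abstract}

\noindent\textbf{\textit{Keywords:}} da Costa's $C$-systems; paraconsistent logics; restricted non-deterministic matrices; analyticity; Dugundji-like theorems; de Bruijn sequences.

\section{Introduction}

The calculi $C_1,C_2,\ldots,C_\omega$, which da Costa introduced in 1963 (see~\cite{dC74}), are among the oldest paraconsistent logics. In $C_n$, with $n$ finite, the formulas $\alpha$ and $\neg\alpha$ need not trivialize a theory, but they do so in the presence of the first $n$ iterates of $\alpha\mapsto\neg(\alpha\land\neg\alpha)$. These calculi were shown to be decidable by algebraic means~\cite{Fid} and by bivaluations~\cite{dCA,LA}. Finite truth-tables of the usual kind are not available, even if they are allowed to be non-deterministic in the sense of Avron and Lev~\cite{AL}: Avron proved that $C_1$ has no finite characteristic Nmatrix~\cite{Av05,Av07}.

Coniglio and Toledo~\cite{CT} recovered truth-tables by discarding some of the valuations of an Nmatrix. Their main theorem is that $C_n$ is characterized by such a {\em restricted Nmatrix} (RNmatrix) with $n+2$ values, and that its row-branching tables decide $C_n$. They propose, accordingly, to regard $C_n$ as an $(n+2)$-valued logic. Later work, such as the swap structures of~\cite{CT2} and the recent theorem prover of Leme, Olarte and Pimentel~\cite{LOP}, is built on the same $n+2$ values.

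Here we ask how many values are needed. The question requires some care, since every Tarskian propositional logic has a two-valued RNmatrix~\cite{CT}. What makes the RNmatrix for $C_n$ a decision procedure is that it is {\em local} (its restrictions forbid finitely many schematic patterns) and {\em analytic} (every row of a table extends to a valuation). We call the number of formulas in the largest pattern the {\em width}. The RNmatrices of~\cite{CT} have width at most $4$.

Our main result, Theorem~\ref{main}, concerns all analytic local RNmatrices. It says that $C_n$ is characterized by one with $k$ values if and only if $k\geq 3$. Moreover, if $w(n,k)$ is the least width attainable with $k\geq3$ values, and $v(n,r)$ is the least number of values attainable with width $r\geq 3$, then
\[
\log_{k-1}n+1<w(n,k)<\log_{k-1}n+14,
\qquad
\tfrac12\, n^{1/(r-2)}<v(n,r)\leq 45\, n^{1/(r-2)}.
\]
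Thus three values suffice with restrictions of logarithmic width, and at the width used in~\cite{CT} the optimal number of values has order $\sqrt n$. Finally, no analytic local RNmatrix characterizes $C_\omega$.

The mere existence of a three-valued semantics is the easy part of this result, and it has close antecedents. The possible-translations semantics of Carnielli and Marcos~\cite{Car,Mar} already interprets $C_n$ in three-valued matrices, with the dependence on $n$ placed in side conditions. Coniglio and Ongaratto~\cite{CO} use three-valued RNmatrices for a different hierarchy. Our lower bounds extend to RNmatrices the kind of limitative result proved for Nmatrices in~\cite{Av05,Av07} and, for intuitionistic logic, in~\cite{LCL}. Colourings that avoid finitely many patterns are familiar from constraint satisfaction~\cite{FV}, and our counters are made from de Bruijn sequences~\cite{dB}. We know of no earlier lower bounds for local RNmatrices, nor of any RNmatrices attaining the upper bounds above.

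Section~\ref{local} defines local RNmatrices, and Section~\ref{calculi} recalls the calculi and their bivaluations. Section~\ref{three} presents a simple three-valued RNmatrix for $C_n$ and applies it to the deductive limit of the hierarchy. The lower bounds are proved in Section~\ref{lower}, and the matching constructions are given in Section~\ref{upper}. Section~\ref{final} lists what remains open.

\section{From restricted Nmatrices to local ones}\label{local}

Let $\bF$ be the set of formulas built from denumerably many variables by means of $\neg,\land,\lor,\to$. The symbol $\#$ ranges over $\land,\lor,\to$, and formulas $\alpha\#\beta$ are called {\em binary}. A set of formulas is {\em closed} if it contains the subformulas of its members, and $\sub(X)$ is the least closed set containing $X$.

An {\em Nmatrix} consists of a set $A$ of values, a nonempty set $D\subseteq A$ of designated values, and multioperations $\tilde\neg$ and $\tilde\#$ that assign nonempty subsets of $A$ to their arguments. A function $\mu:S\to A$ on a closed set {\em respects the multioperations} if $\mu(\neg\alpha)\in\tilde\neg\,\mu(\alpha)$ and $\mu(\alpha\#\beta)\in\mu(\alpha)\,\tilde\#\,\mu(\beta)$ whenever these formulas lie in $S$. An {\em RNmatrix} $\M$ is an Nmatrix together with a chosen set of such functions with domain $\bF$, its {\em valuations}. We write $\Gamma\vDash_\M\varphi$ if every valuation that designates all of $\Gamma$ designates $\varphi$.

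\begin{defi}\label{deflocal}
(1) A {\em pattern} is a function $\pi:P\to A$, where $P$ is a finite closed set. It {\em occurs} in $\mu:S\to A$ if there is a substitution $\rho$ such that $\rho[P]\subseteq S$ and $\mu\circ\rho=\pi$ on $P$.

(2) A {\em local RNmatrix} is given by a finite Nmatrix and a finite set of {\em forbidden} patterns. A {\em row} is a function on a closed set that respects the multioperations and in which no forbidden pattern occurs. The valuations are the rows with domain $\bF$. The {\em width} is the least $r\geq3$ such that the domain of every forbidden pattern has at most $r$ elements.

(3) A local RNmatrix is {\em analytic} if every row extends to a valuation.

(4) A {\em $(k,r)$-semantics} for a logic is an analytic local RNmatrix, with at most $k$ values and width at most $r$, whose consequence relation is that of the logic.
\end{defi}

Width is counted from $3$ because a binary multioperation already relates three formulas. We shall usually specify the forbidden patterns by schematic conditions. Such a condition applies whenever all the formulas that it mentions are in the domain.

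Local RNmatrices are structural, that is, their valuations are closed under composition with substitutions. An analytic one decides $\Gamma\vDash_\M\varphi$ for finite $\Gamma$: it is enough to list the rows on $\sub(\Gamma\cup\{\varphi\})$.

\begin{example}\label{exCT}
The RNmatrix of~\cite{CT} for $C_n$ has the values $T_n,t^n_0,\ldots,t^n_{n-1},F_n$. Its restrictions relate the value of $\alpha$ to those of $\alpha\land\neg\alpha$ and $\neg(\alpha\land\neg\alpha)$. So the domains of its forbidden patterns are contained in
\[
P_0=\{p,\ \neg p,\ p\land\neg p,\ \neg(p\land\neg p)\}.
\]
The completeness and extension theorems of~\cite{CT} say that it is an $(n+2,4)$-semantics for $C_n$.
\end{example}

Two lemmas will be used throughout. The first one proves analyticity.

\begin{lemma}\label{onestep}
A local RNmatrix is analytic provided that every row on a set $S$ extends to a row on $S\cup\{\gamma\}$ whenever $\gamma\notin S$ has all its immediate subformulas in $S$.
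\end{lemma}
\begin{proof}
Enumerate $\bF\setminus S$ so that no formula precedes one of its subformulas, and extend the row one formula at a time. The union is a row because patterns are finite.
\end{proof}

The second one builds rows from pieces of a valuation. Say that a map $h:X\to\bF$ {\em commutes with the connectives on $X$} if $h(\neg\alpha)=\neg h(\alpha)$ whenever $\alpha,\neg\alpha\in X$, and $h(\alpha\#\beta)=h(\alpha)\#h(\beta)$ whenever $\alpha,\beta,\alpha\#\beta\in X$.

\begin{lemma}\label{transfer}
Let $\nu$ be a valuation of a local RNmatrix of width at most $r$, and let $\mu:S\to A$ with $S$ closed. Suppose that, for every closed $P$ with $|P|\leq r$ and every substitution $\rho$ with $\rho[P]\subseteq S$, there is a map $h:\rho[P]\to\bF$ such that $\nu\circ h=\mu$ on $\rho[P]$ and $h\circ\rho$ commutes with the connectives on $P$. Then $\mu$ is a row.
\end{lemma}
\begin{proof}
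Since $P$ is closed, $h\circ\rho$ agrees on $P$ with a substitution. Hence every pattern with at most $r$ formulas that occurs in $\mu$ also occurs in $\nu$. This excludes the forbidden patterns. It also excludes a failure to respect a multioperation, which is an occurrence of a pattern with at most three formulas.
\end{proof}

The last hypothesis holds, in particular, if $h$ commutes with the connectives on $\rho[P]$.

\section{da Costa's calculi and their bivaluations}\label{calculi}

Write $z(\alpha)=\alpha\land\neg\alpha$, and call formulas of this form {\em contradictions}. Put
\[
\alpha^0=\alpha,\qquad \alpha^{j+1}=\neg z(\alpha^j),\qquad z_j(\alpha)=z(\alpha^j),\qquad \alpha^{(n)}=\alpha^1\land\cdots\land\alpha^n .
\]
The {\em chain} of $\alpha$ is the sequence $c_0(\alpha),c_1(\alpha),\ldots$ given by
\[
c_{3j}(\alpha)=\alpha^j,\qquad c_{3j+1}(\alpha)=\neg\alpha^j,\qquad c_{3j+2}(\alpha)=z_j(\alpha).
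\]
For a variable $p$, the subformulas of $c_i(p)$ are $c_0(p),\ldots,c_i(p)$. A {\em root} is a formula that is not of the form $\beta^1$. Every formula equals $\alpha^j$ for a unique root $\alpha$ and a unique $j\geq0$.

\begin{lemma}\label{roots}
The formulas $c_i(\alpha)$, with $\alpha$ a root and $i\geq2$, are pairwise distinct.
\end{lemma}
\begin{proof}
The formulas with indices $3j+2$, $3j+3$ and $3j+4$ are $z(\alpha^j)$ preceded by zero, one and two negations. So each of them determines $\alpha^j$ and its own index modulo $3$.
\end{proof}

\begin{defi}
The calculus $C_\omega$ has the usual axiom schemata of positive intuitionistic logic, the schemata $\alpha\lor\neg\alpha$ and $\neg\neg\alpha\to\alpha$, and Modus Ponens. For $1\leq n<\omega$, the calculus $C_n$ adds the schemata
\[
\alpha^{(n)}\to(\alpha\to(\neg\alpha\to\beta))\qquad\text{and}\qquad(\alpha^{(n)}\land\beta^{(n)})\to(\alpha\#\beta)^{(n)} .
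\]
\end{defi}

From now on $n$ is a positive integer. Given $\bv:\bF\to\{0,1\}$, call $\alpha$ {\em true} if $\bv(\alpha)=1$ and {\em false} otherwise. Call it {\em inconsistent} if $\alpha$ and $\neg\alpha$ are both true, and {\em consistent} otherwise.

\begin{defi}\label{defbiv}
A function $\bv:\bF\to\{0,1\}$ is a {\em basic bivaluation} if, for all $\alpha$ and $\beta$:
\begin{itemize}
\item[(V1)] $\bv(\alpha\#\beta)$ is computed from $\bv(\alpha)$ and $\bv(\beta)$ by the classical table;
\item[(V2)] if $\alpha$ is false, then $\neg\alpha$ is true;
\item[(V3)] if $\neg\neg\alpha$ is true, then $\alpha$ is true;
\item[(V4)] if $\alpha$ and $\beta$ are consistent, then so is $\alpha\#\beta$;
\item[(V5)] if $z(\alpha)$ is true, then $\neg\neg z(\alpha)$ is true.
\end{itemize}
It is a {\em $C_n$-bivaluation} if, in addition,
\begin{itemize}
\item[(V6)] $z_{n-1}(\alpha)$ is consistent for every $\alpha$.
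\end{itemize}
\end{defi}

These are the bivaluations of~\cite{LA}, as presented in~\cite[Section~3]{CT}. There (V5) is written as ``$\bv(\alpha)=\bv(\neg\alpha)$ iff $\bv(\neg\alpha^1)=1$'', and (V6) as ``$\bv(\alpha^{n-1})=\bv(\neg\alpha^{n-1})$ iff $\bv(\alpha^n)=0$''. The two formulations agree in the presence of (V1)--(V3), because $\bv(\alpha)=\bv(\neg\alpha)$ then holds exactly when $z(\alpha)$ is true.

\begin{theorem}[Lopari\'c and Alves~\cite{LA}]\label{LAthm}
For every $\Gamma\cup\{\varphi\}\subseteq\bF$, we have $\Gamma\vdash_{C_n}\varphi$ iff $\varphi$ is true in every $C_n$-bivaluation in which all members of $\Gamma$ are true.
\end{theorem}

\begin{lemma}\label{chain}
In a basic bivaluation the following hold.
\begin{itemize}
\item[(a)] $z_j(\alpha)$ is inconsistent iff $z_{j+1}(\alpha)$ is true.
\item[(b)] If $z_j(\alpha)$ is inconsistent, then $z_i(\alpha)$ is inconsistent for all $i\leq j$, and $c_i(\alpha)$ is true for all $i\leq 3j+2$.
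\item[(c)] If {\rm(V6)} holds, then $z_j(\alpha)$ is consistent for $j\geq n-1$ and false for $j\geq n$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $z_{j+1}(\alpha)=\neg z_j(\alpha)\land\neg\neg z_j(\alpha)$. By (V3) and (V5), the second conjunct is true iff $z_j(\alpha)$ is. This gives (a), and (b) follows by induction and (V1). For (c), use $z_j(\alpha)=z_{n-1}(\alpha^{j-n+1})$ and then (a).
\end{proof}

\begin{remark}
Neither locality nor analyticity can be dropped without making our problem trivial. The $C_n$-bivaluations already form a two-valued local RNmatrix. If infinitely many patterns could be forbidden, then forbidding all those that occur in no $C_n$-bivaluation would, by compactness, give a two-valued analytic one.
\end{remark}

\section{Three-valued RNmatrices for da Costa's hierarchy}\label{three}

\subsection{The case of $C_n$}

Let $\A_3$ be the Nmatrix used for $C_1$ in~\cite{CT} (see also~\cite{Av05}). It has values $T,t,F$, designated set $D=\{T,t\}$, and the following tables, where braces around singletons are omitted.
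\[
\begin{array}{c|c} & \tilde\neg\\ \hline T&F\\ t&D\\ F&T\end{array}
\qquad
\begin{array}{c|ccc}\tilde\land&T&t&F\\ \hline T&T&D&F\\ t&D&D&F\\ F&F&F&F\end{array}
\qquad
\begin{array}{c|ccc}\tilde\lor&T&t&F\\ \hline T&T&D&T\\ t&D&D&D\\ F&T&D&F\end{array}
\qquad
\begin{array}{c|ccc}\tilde\to&T&t&F\\ \hline T&T&D&F\\ t&D&D&F\\ F&T&D&T\end{array}
\]

\begin{defi}
The local RNmatrix $\T_\infty$ consists of $\A_3$ and the restriction (R) below. The local RNmatrix $\T_n$ consists of $\A_3$ and both restrictions.
\begin{itemize}
\item[(R)] If $z(\alpha)$ has value $t$, then $\neg z(\alpha)$ has value $t$.
\item[(R$_n$)] $z_{n-1}(\alpha)$ does not have value $t$.
\end{itemize}
\end{defi}

These restrictions involve $4$ and $3n$ formulas, respectively. For $n=1$ the first follows from the second and is omitted, so $\T_n$ always has width $3n$.

\begin{lemma}\label{corr}
Reading ``designated'' as ``true'' gives a bijection between the valuations of $\T_\infty$ and the basic bivaluations. Under it, a formula has value $t$ iff it is inconsistent, and the valuations of $\T_n$ correspond to the $C_n$-bivaluations.
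\end{lemma}
\begin{proof}
Let $\nu$ respect the multioperations of $\A_3$. The table of $\tilde\neg$ shows that $\nu(\alpha)=t$ iff $\alpha$ is inconsistent, and it gives (V2) and (V3). The binary tables give (V1) and (V4).

Conversely, let $\bv$ satisfy (V1)--(V4). Assign $F$ to the false formulas, $t$ to the inconsistent ones, and $T$ to the rest. This respects $\tilde\neg$ by (V2) and (V3), and it respects $\tilde\#$ by (V1) and (V4). The two constructions are mutually inverse.

If $z(\alpha)$ has value $T$, then $\neg\neg z(\alpha)$ is automatically true. If it has value $t$, then $\neg\neg z(\alpha)$ is true iff $\neg z(\alpha)$ has value $t$. So (R) is equivalent to (V5). Finally, (R$_n$) is (V6).
\end{proof}

\begin{theorem}\label{Tn}
$\T_\infty$ and $\T_n$ are analytic, and $\T_n$ is a $(3,3n)$-semantics for $C_n$.
\end{theorem}
\begin{proof}
Soundness and completeness follow from Lemma~\ref{corr} and Theorem~\ref{LAthm}. For analyticity we use Lemma~\ref{onestep}, giving the new formula $\gamma$ its {\em default value}, defined as follows.
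\begin{itemize}
\item[--] A variable receives $T$.
\item[--] A binary formula receives the only element of $\{T,F\}$ that its table allows.
\item[--] A negation $\neg\beta$ receives $t$ if $\beta$ has value $t$, and the only possible value otherwise.
\end{itemize}
Since $\gamma$ is not a subformula of any old formula, a new violation of (R) or (R$_n$) would have $\gamma$ as its largest formula. The default value rules this out.
\end{proof}

For a formula with $s$ subformulas, $m$ of which are variables, the table of $\T_n$ has at most $3^m2^{s-m}$ rows, whatever $n$ is. The table of~\cite{CT} has at least $(n+2)^m$ rows.

\subsection{The case of the deductive limit}

The calculus $C_\omega$ is strictly weaker than the intersection of the $C_n$. Carnielli and Marcos~\cite{CM99} studied that intersection under the name $\CLim$, and gave it a decision procedure. By definition, $\Gamma\vdash_{\CLim}\varphi$ iff $\Gamma\vdash_{C_n}\varphi$ for every $n$. In~\cite{CM02} they leave undecided whether its gentle explosion can be made finite, that is, whether finitely many formulas in $\alpha$, added to $\alpha$ and $\neg\alpha$, always yield triviality. Item (c) below shows that it cannot.

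Let $C_\infty$ be the calculus obtained from $C_\omega$ by adding the schemata
\[
\alpha\lor(\alpha\to\beta),\qquad z(\alpha)\to\neg\neg z(\alpha),\qquad z(\alpha\#\beta)\to(z(\alpha)\lor z(\beta)).
\]

\begin{theorem}\label{limit}
\mbox{}
\begin{itemize}
\item[(a)] $\T_\infty$ is a $(3,4)$-semantics for $C_\infty$.
\item[(b)] For finite $\Gamma$, we have $\Gamma\vdash_{\CLim}\varphi$ iff $\Gamma\vdash_{C_\infty}\varphi$.
\item[(c)] No finite set is trivial in $\CLim$, but $\{p,\neg p,p^1,p^2,\ldots\}$ is. In particular, $\CLim$ is not finitary.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The axioms are true in every basic bivaluation, and Modus Ponens preserves truth. Conversely, suppose $\Gamma\nvdash_{C_\infty}\varphi$, and let $\Delta\supseteq\Gamma$ be maximal among the sets that do not derive $\varphi$. By the deduction theorem, $\Delta$ is closed under derivability and contains a disjunction only if it contains a disjunct. So its characteristic function satisfies (V1), where the case of implication uses $\alpha\lor(\alpha\to\beta)$. Each of (V2)--(V5) follows from the corresponding schema. Now apply Lemma~\ref{corr} and Theorem~\ref{Tn}.

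(b) Every valuation of $\T_n$ is one of $\T_\infty$. Conversely, the restriction of a valuation of $\T_\infty$ to a finite closed set $S$ is a row of $\T_n$ as soon as $3n>|S|$, and so it extends to a valuation of $\T_n$.

(c) Let $\Gamma$ be finite and let $q$ be a variable not occurring in it. Assigning $t$ to all of $\sub(\Gamma)$ and $F$ to $q$ gives a row of $\T_\infty$. Hence $\Gamma\nvdash_{\CLim}q$, by (a) and (b). The displayed set derives $p$, $\neg p$ and $p^{(n)}$ in $C_n$, so it is trivial in every $C_n$.
\end{proof}

\section{Dugundji-like theorems for local RNmatrices}\label{lower}

\subsection{The case of two values}

\begin{theorem}\label{two}
No analytic local RNmatrix with at most two values has as its valid formulas exactly the theorems of $C_n$. The same holds for $C_\infty$.
\end{theorem}
\begin{proof}
Suppose that there is one, of width $r$. Some formulas are valid and some are not, so it has one designated value, $1$, and one undesignated value, $0$. For a variable $x$ put
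\[
\beta_0(x)=x\to x,\qquad \beta_{i+1}(x)=\beta_i(x)\land\beta_i(x),\qquad \theta(x)=\neg\beta_r(x)\to\neg p .
\]
All the $\beta_i(x)$ are theorems. So is $\theta(p)$: in $\A_3$, if $p$ has value $t$ then $\neg p$ is designated, and otherwise $\neg\beta_r(p)$ has value $F$. For a variable $q\neq p$, the formula $\theta(q)$ is not a theorem. Indeed, it is refuted by the row that assigns $T$ to $p$ and $t$ to every subformula of $\neg\beta_r(q)$.

Take a valuation $\nu$ with $\nu(\theta(q))=0$. It assigns $1$ to every $\beta_i(p)$ and every $\beta_i(q)$. Define $\mu$ on $\sub(\theta(p))$ as follows: it agrees with $\nu$ on $p$, on $\neg p$ and on the $\beta_i(p)$, while $\mu(\neg\beta_r(p))=\nu(\neg\beta_r(q))$ and $\mu(\theta(p))=0$.

A set $X\subseteq\sub(\theta(p))$ with at most $r$ elements omits some $\beta_i(p)$, where $0\leq i\leq r$. Let $h$ fix $p$, $\neg p$ and the $\beta_j(p)$ with $j<i$. Let it send $\beta_j(p)$ to $\beta_j(q)$ for $j>i$, and $\neg\beta_r(p)$ and $\theta(p)$ to $\neg\beta_r(q)$ and $\theta(q)$. Then $h$ commutes with the connectives on $X$, and $\nu\circ h=\mu$ on $X$. By Lemma~\ref{transfer}, $\mu$ is a row. By analyticity, some valuation refutes the theorem $\theta(p)$, a contradiction.
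\end{proof}

\subsection{Truth-values against width}

In this subsection $c_i=c_i(p)$, and $q\neq p$ is a variable. We shall use that
\begin{equation}\label{threshold}
c_0,\ldots,c_{3n-1}\nvdash_{C_n}q\qquad\text{and}\qquad c_0,\ldots,c_{3n}\vdash_{C_n}q .
\end{equation}
For the first claim, assign $t$ to $c_0,\ldots,c_{3n-2}$, $T$ to $c_{3n-1}$ and $F$ to $q$; this is a row of $\T_n$. The second follows from (V6), since $c_{3n-1}=z_{n-1}(p)$ and $c_{3n}$ is its negation.

\begin{theorem}\label{count}
If $C_n$ has a $(k,r)$-semantics, then $(k-1)^{r-2}\geq n+1-\lceil r/3\rceil$.
\end{theorem}
\begin{proof}
Take a valuation $\nu$ that designates $c_0,\ldots,c_{3n-1}$ but not $q$. For $0\leq j\leq n-\lceil r/3\rceil$, consider the word
\[
\sigma_j=\nu(c_{3j+2})\,\nu(c_{3j+3})\cdots\nu(c_{3j+r-1}).
\]
It consists of $r-2$ designated values, and there are at most $k-1$ designated values. So it suffices to show that these words are distinct.

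Suppose that $\sigma_i=\sigma_j$ with $i<j$, and put $d=3(j-i)$. Define $\mu$ on $S=\{q,c_0,\ldots,c_{3n}\}$ by $\mu(q)=\nu(q)$ and
\[
\mu(c_u)=\nu(c_u)\quad\text{for } u\leq 3j+r-1,\qquad \mu(c_u)=\nu(c_{u-d})\quad\text{for } u\geq 3j+2 .
\]
The two clauses agree where they overlap. The function $\mu$ designates $c_0,\ldots,c_{3n}$ but not $q$. If it is a row, analyticity contradicts~\eqref{threshold}.

To apply Lemma~\ref{transfer}, let $P$ be closed, with $|P|\leq r$ and $\rho[P]\subseteq S$. Say that an integer $s$ is {\em crossed} if there are $\gamma\in P$ and an immediate subformula $\delta$ of $\gamma$ such that $\rho(\gamma)=c_u$, $\rho(\delta)=c_{u'}$ and $u'\leq s<u$. There are two ways in which this can happen.
\begin{itemize}
\item[--] $\gamma$ is a negation. Then $u'=s$, $u=s+1$ and $s\not\equiv1\pmod 3$.
\item[--] $\gamma$ is a conjunction. Then, for some $a$, we have $u=3a+2$ and $s\in\{3a,3a+1\}$, and all of $c_{3a},c_{3a+1},c_{3a+2}$ lie in $\rho[P]$.
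\end{itemize}
So if $s$ is crossed then $c_s,c_{s+1}\in\rho[P]$, and if moreover $s\equiv1\pmod3$ then also $c_{s-1}\in\rho[P]$.

If every $s$ with $3j+1\leq s\leq 3j+r-1$ were crossed, $\rho[P]$ would contain the $r+1$ formulas $c_{3j},\ldots,c_{3j+r}$. Hence some such $s$ is not crossed. Let $h$ fix $q$ and the $c_u$ with $u\leq s$, and let $h(c_u)=c_{u-d}$ for $u>s$. Then $\nu\circ h=\mu$. Since $s$ is not crossed and $d$ is a multiple of $3$, the map $h\circ\rho$ commutes with the connectives on $P$. Thus $\mu$ is a row.
\end{proof}

For restrictions of the particular shape used in~\cite{CT}, a similar argument gives an exact bound. Any saving of values must therefore come from patterns of other shapes.

\begin{prop}\label{shape}
An analytic local RNmatrix for $C_n$ whose forbidden patterns have domains contained in the set $P_0$ of Example~\ref{exCT} has at least $n+2$ values.
\end{prop}
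\begin{proof}
Take $\nu$ as in the preceding proof, and call $(c_{3j},\ldots,c_{3j+3})$ the $j$-th {\em segment}. Inside the chain of $p$, every instance of a forbidden pattern or of a multioperation lies within one segment. Hence we obtain rows by keeping the value of $q$ and concatenating the values of $\nu$ on segments, as long as their end values match. The last segment may be truncated.

If $\nu(p^i)=\nu(p^j)$ with $i<j\leq n-1$, repeat the segments $i,\ldots,j-1$ indefinitely. The resulting row designates the whole chain but not $q$, which contradicts~\eqref{threshold}. If $\nu(p^{n+1})=\nu(p^j)$ with $j\leq n-1$, follow $\nu$ up to $p^{n+1}$ and give $\neg p^{n+1}$ the value $\nu(\neg p^j)$. This row designates $p^{n+1}$ and $\neg p^{n+1}$ but not $q$, which contradicts Lemma~\ref{chain}(c).

Finally, $p^{n+1}=\neg z_n(p)$ is a theorem, by Lemma~\ref{chain}(c) and (V2). So $\nu(p^0),\ldots,\nu(p^{n-1})$ and $\nu(p^{n+1})$ are $n+1$ distinct designated values, and $\nu(q)$ is one more value.
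\end{proof}

\subsection{The case of $C_\omega$}

We use two copies of a form of the Rieger--Nishimura ladder (see~\cite{Nis}). Let $g_0,g_1,g_2,g'_0,g'_1,g'_2$ be distinct variables, and put
\[
g_{i+3}=g_{i+2}\to(g_i\lor g_{i+1}),\qquad g'_{i+3}=g'_{i+2}\to(g'_i\lor g'_{i+1}).
\]
Let $\chi_N$ be the conjunction of $g_N$ with the six implications $g_i\to g'_i$ and $g'_i\to g_i$ for $i\leq2$. Put $\theta_{N,M}=\chi_N\to g'_M$.

\begin{lemma}\label{ladder}
Let $N\geq1$. In $C_\omega$, the formula $\theta_{N,M}$ is a theorem if $M\geq N+2$, and is not a theorem if $M=N+1$.
\end{lemma}
\begin{proof}
In positive intuitionistic logic, the six implications yield the equivalence of $g_i$ and $g'_i$ for all $i$. Moreover, for $i\geq1$, the formula $g_i$ derives both $g_{i+2}$ and $g_{i+3}$. The first claim follows, since every integer greater than $1$ is a sum of twos and threes.

For the second, order the natural numbers by letting $x\preceq y$ iff $y=x$ or $y\leq x-2$. Interpret formulas by $\preceq$-upward closed sets, with Kripke's clauses for the positive connectives. Let $\neg U$ be the least upward closed set containing the complement of $U$ (this dual negation is the one used in~\cite{Pri}). Then $U\cup\neg U$ is the whole frame and $\neg\neg U\subseteq U$. So all theorems of $C_\omega$ hold at every point.

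For $i\leq2$, interpret both $g_i$ and $g'_i$ by $U_i=\{x: x<i\}\cup\{i+1\}$. By induction, they are interpreted by $U_i$ for all $i$. Indeed, $U_i\cup U_{i+1}=\{0,\ldots,i+2\}$, and the only point of $U_{i+2}$ outside this set is $i+3$. So $g_{i+3}$ fails exactly at the points $x\preceq i+3$, which form the complement of $U_{i+3}$. At the point $N+1$, the formula $\chi_N$ holds and $g'_{N+1}$ fails.
\end{proof}

\begin{theorem}\label{omega}
No analytic local RNmatrix has as its valid formulas exactly the theorems of $C_\omega$.
\end{theorem}
\begin{proof}
Suppose that there is one, with $k$ values and width $r$. For $i\geq3$, let {\em level $i$} consist of the formulas $g'_i$ and $g'_{i-3}\lor g'_{i-2}$. For $M\geq 3$, the set $\sub(\theta_{N,M})$ is the disjoint union of $\{\theta_{N,M}\}$, $\sub(\chi_N)$ and the levels $3,\ldots,M$. The immediate subformulas of a formula of level $i\geq6$ have levels between $i-3$ and $i$.

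Take $N$ so large that $\{3,\ldots,N+1\}$ contains more than $k^{6(r+1)}$ intervals of $3(r+1)$ consecutive integers. Let $\nu$ be a valuation refuting $\theta_{N,N+1}$. Two of these intervals of levels, starting at $a$ and $b$ with $a<b$, carry the same values. Put $d=b-a$ and $M=N+1+d$. For $i\geq b$, let $\tau$ send each formula of level $i$ to the corresponding formula of level $i-d$. Define $\mu$ on $\sub(\theta_{N,M})$ by:
\begin{itemize}
\item[--] $\mu=\nu$ on $\sub(\chi_N)$ and on the levels less than $b+3(r+1)$;
\item[--] $\mu=\nu\circ\tau$ on the levels $b,\ldots,M$;
\item[--] $\mu(\theta_{N,M})=\nu(\theta_{N,N+1})$.
\end{itemize}
The first two clauses agree on the interval starting at $b$.

That interval splits into $r+1$ triples of consecutive levels, and a set $X\subseteq\sub(\theta_{N,M})$ with at most $r$ elements misses one of these triples. Let $h$ be the identity on $\sub(\chi_N)$ and on the levels below that triple. Let it be $\tau$ on the levels above the triple, and let $h(\theta_{N,M})=\theta_{N,N+1}$. Then $h$ commutes with the connectives on $X$, and $\nu\circ h=\mu$ on $X$.

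By Lemma~\ref{transfer}, $\mu$ is a row, so some valuation refutes $\theta_{N,M}$. Since $M\geq N+2$, this contradicts Lemma~\ref{ladder}.
\end{proof}

\begin{remark}
The formulas $\theta_{N,M}$ contain no negation, so the same proof applies to intuitionistic logic. That logic does have a three-valued RNmatrix with a decision procedure~\cite{LCL}, whose restriction on a row refers to the existence of other rows. No finite set of forbidden patterns can take the place of that restriction while retaining analyticity.
\end{remark}

\section{Optimal RNmatrices for $C_n$}\label{upper}

The proof of Theorem~\ref{count} suggests how to meet its bound: a counter should be spread over consecutive formulas of a chain, instead of being stored in a single truth-value. Given an alphabet $Q$ and a function $f:Q^m\to Q$, an {\em $f$-sequence} is a sequence $u_1u_2\ldots$ such that $u_{i+m}=f(u_i\ldots u_{i+m-1})$ for all $i\geq1$. A {\em factor} of a word is a string of consecutive letters in it.

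\subsection{RNmatrices of a given width}

\begin{theorem}\label{fixedr}
For all $n\geq1$ and $r\geq3$, the logic $C_n$ has a $(k,r)$-semantics with $k\leq45\,n^{1/(r-2)}$.
\end{theorem}
\begin{proof}
If $r\geq3n$, take $\T_n$. Otherwise put $e=r-2$ and $L=3(n-1)$, so that $1\leq e\leq L$. Let $K=\lceil L^{1/e}\rceil$. Over an alphabet of $K$ letters there is a word of length $K^e+e-1$ whose factors of length $e$ are all distinct~\cite{dB}. Let $W$ be its prefix of length $L$, and let $Q$ be the alphabet with one new letter $\star$ added.

Define $f:Q^e\to Q$ as follows. If $u$ is a factor of $W$ other than the last one, $f(u)$ is the letter that follows it. Otherwise $f(u)=\star$. Then $W{\star}{\star}\ldots$ is an $f$-sequence. Moreover, {\em the $(L+1)$-th term of every $f$-sequence is $\star$}. Indeed, $f$ produces $\star$ at some position between $e+1$ and $L+1$, and from then on it produces only $\star$.

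\smallskip\noindent{\em The RNmatrix.} Its values are triples, consisting of a {\em type} in $\{T,t,F\}$, a {\em phase} in $\{0,1,2\}$ and a {\em digit} in $Q$. Their number is $9(K+1)\leq 9(3n^{1/e}+2)\leq45\,n^{1/e}$. Designation and the multioperations are those of $\A_3$ on the types, with phases and digits left free.

Given an assignment of values, the {\em predecessor} of $\neg\beta$ is $\beta$ if $\beta$ has phase $0$ or $1$, and the predecessor of $z(\beta)$ is $\neg\beta$ if $\beta$ has phase $1$. No other formula has a predecessor. The restrictions are these.
\begin{itemize}
\item[(A1)] Every contradiction has phase $0$. If $\beta$ has phase $0$, then $\neg\beta$ has phase $1$.
\item[(A2)] If $\beta$ has phase $0$ and type $t$, then $\neg\beta$ has type $t$.
\item[(A3)] A contradiction with digit $\star$ does not have type $t$.
\item[(A4)] If each of $\gamma_0,\ldots,\gamma_{e-1}$ is the predecessor of the next formula in $\gamma_0,\ldots,\gamma_e$, then the digit of $\gamma_e$ is $f$ applied to the digits of $\gamma_0,\ldots,\gamma_{e-1}$.
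\end{itemize}
The first three involve at most three formulas. In (A4), a step $\gamma_i=\neg\beta$, $\gamma_{i+1}=z(\beta)$ also mentions $\beta$, but $\beta=\gamma_{i-1}$ unless $i=0$. So the patterns for (A4) are obtained by taking $\gamma_0$, or else this first $\beta$, to be a variable. They have at most $e+2=r$ formulas.

\smallskip\noindent{\em Soundness.} We show that the types of any valuation form a valuation of $\T_n$. Restriction (R) follows from (A1) and (A2). By (A1), each of $c_2(\alpha),c_3(\alpha),\ldots$ is the predecessor of the next. By (A4), their digits form an $f$-sequence. Its $(L+1)$-th term is the digit of $c_{L+2}(\alpha)=z_{n-1}(\alpha)$, which is therefore $\star$. Now (A3) gives (R$_n$).

\smallskip\noindent{\em Completeness.} We show that every valuation of $\T_n$ arises in this way. Give phase $0$ to the contradictions, phase $1$ to their negations, and phase $2$ to all other formulas. Then (A1) and (A2) hold, and the predecessor relation consists exactly of the pairs $(c_i(\alpha),c_{i+1}(\alpha))$ with $\alpha$ a root and $i\geq2$.

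For each root $\alpha$, give $c_2(\alpha),c_3(\alpha),\ldots$ the digits $W{\star}{\star}\ldots$, which is possible by Lemma~\ref{roots}. Choose all other digits arbitrarily. Then (A4) holds. The contradiction $z_j(\alpha)$ receives the $(3j+1)$-th digit, which is $\star$ only if $j\geq n-1$. So (A3) holds by Lemmas~\ref{chain}(c) and~\ref{corr}.

\smallskip\noindent{\em Analyticity.} Let $\gamma$ be a new formula as in Lemma~\ref{onestep}. It can take part in a restriction only as the largest formula. Give it the default type from the proof of Theorem~\ref{Tn}, which satisfies (A2) and (A3). Restriction (A1) prescribes at most one phase for $\gamma$. Since predecessors are unique, (A4) prescribes at most one digit. So the row can be extended.
\end{proof}

\subsection{RNmatrices with a given number of values}

The preceding construction spends a constant factor of its values on types and phases. To obtain the sharp bound for every $k\geq 3$, all the designated values must serve as digits along a chain. We shall therefore recognize consistency from the context of a formula. The counter will announce its end by a short run of one letter, as provided by the following lemma.

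\begin{lemma}\label{clock}
Let $Q$ be an alphabet with at least $8$ letters, let $o\in Q$, and let $N\geq4$. Let $m$ be the least integer such that $m\geq2$ and $|Q|^m\geq2N$, and put $\ell=\lceil m/4\rceil$. Then $m\leq N$, and there is $f:Q^m\to Q$ with the following properties.
\begin{itemize}
\item[(a)] Every $f$-sequence $u$ has the factor $o^\ell$. Let $H(u)$ be the position at which its first occurrence ends.
\item[(b)] The maximum $H^*$ of $H(u)$ over all $f$-sequences satisfies $N-\ell<H^*\leq N$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $L=N-2\ell+1$. Then $m\leq L\leq N$. This is clear if $m=2$. If $m\geq3$, it follows from $2N>8^{m-1}\geq4m$ and $2\ell\leq m$.

Let $G$ be the set of words of length $m$ in which $o^\ell$ does not occur, even when the word is read cyclically. Since $m\leq4\ell\leq 8^\ell/2$, we have
\[
|G|\geq|Q|^m(1-m\,8^{-\ell})\geq|Q|^m/2\geq N .
\]
Regard each word of $G$ as an edge from its prefix of length $m-1$ to its suffix of length $m-1$. As $G$ is closed under rotation, every vertex has equal in-degree and out-degree. Fix a letter $a\neq o$. If $xy\in G$, where $x$ is a letter, then $ya\in G$. So from every edge there is a walk to the edge $a^m$.

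Hence there is an Euler circuit. We let it end with the edge $g=a\,o^{\ell-1}a^{m-\ell}$, which belongs to $G$ because $m>\ell$. Writing out the circuit gives a word of length $|G|+m-1$ whose factors of length $m$ are distinct members of $G$. Let $W$ be its suffix of length $L$.

If $y\neq g$ is a factor of $W$ of length $m$, let $f(y)$ be the letter that follows it. Let $f(y)=o$ for all other $y$. Once the last $m$ terms of an $f$-sequence form a factor of $W$, the sequence follows $W$ to its end, and then continues with $o^\ell$. Indeed, $f(g)=o$, and the subsequent factors $o^{\ell-j}a^{m-\ell}o^j$, for $1\leq j\leq\ell$, are rotations of $o^\ell a^{m-\ell}$ and so do not belong to $G$.

The word $W$ ends with $a$ and does not contain $o^\ell$. So the $f$-sequence beginning with $W$ has $H=L+\ell=N-\ell+1$. Now let $u$ be any $f$-sequence. If $u_{i+1}\ldots u_{i+m}$ is a factor of $W$ for some $0\leq i<\ell$, then $H(u)\leq i+L+\ell\leq N$. Otherwise $u_{m+1}\ldots u_{m+\ell}=o^\ell$, and $H(u)\leq m+\ell\leq N$.
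\end{proof}

Fix $k\geq3$ and $n\geq5$. Let $A=\{0,\ldots,k-1\}$ and $D=A\setminus\{0\}$. Apply Lemma~\ref{clock} with $Q=D^3$, $o=(1,1,1)$ and $N=n-1$, and put
\[
\lambda=\ell+N-H^*,\qquad\text{so that}\qquad \ell\leq\lambda\leq2\ell-1 .
\]

Let $\mu:S\to A$, with $S$ closed. Call a formula {\em true} if its value is in $D$, and {\em false} if its value is $0$. For $j\geq1$, the $j$-th {\em block} of $\alpha$ is the triple
\[
B_j(\alpha)=(\alpha^j,\ \neg\alpha^j,\ z_j(\alpha)).
\]
Note that $B_j(\alpha^i)=B_{i+j}(\alpha)$. If all three members of a block lie in $S$ and are true, their values form a letter of $Q$, and we say that the block {\em spells} that letter. A binary formula is {\em deep} if at least one of its immediate subformulas is binary. No member of a block is deep, since $\alpha^j$ is a negation for $j\geq1$.

\begin{defi}
A formula $\gamma\in S$ is {\em certified} in $\mu$ if at least one of the following holds.
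\begin{itemize}
\item[(K1)] $\gamma$ is false.
\item[(K2)] $\neg\gamma$ belongs to $S$ and is false.
\item[(K3)] $\gamma=\neg\beta$, where $\beta$ is false.
\item[(K4)] $\gamma$ is deep and $\mu(\gamma)=1$.
\item[(K5)] $\gamma=\delta_1\#\delta_2$, where each $\delta_i$ satisfies one of (K1)--(K3).
\item[(K6)] $\gamma=z_\lambda(\alpha)$, where $B_1(\alpha),\ldots,B_\ell(\alpha)$ all spell $o$.
\end{itemize}
\end{defi}

Each clause is a reason for $\gamma$ to be consistent that can be seen in a small part of a row.

\begin{defi}
The RNmatrix $\N_{n,k}$ has values $A$ and designated set $D$. Its binary multioperations return $D$ or $\{0\}$ according to the classical tables. For negation, $\tilde\neg\,0=D$, and $\tilde\neg\,x=A$ for $x\in D$. The restrictions are these.
\begin{itemize}
\item[(N1)] If $\gamma$ is true and certified, then $\neg\gamma$ is false.
\item[(N2)] If $z(\alpha)$ is true, then $\neg\neg z(\alpha)$ is true.
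\item[(N3)] If $\delta_1\#\delta_2$ is deep and $\delta_1,\delta_2$ are certified, then its value is $0$ or $1$.
\item[(N4)] If $B_1(\alpha),\ldots,B_m(\alpha)$ spell $u_1,\ldots,u_m$, then the value of each true member of $B_{m+1}(\alpha)$ is the corresponding coordinate of $f(u_1\ldots u_m)$.
\end{itemize}
\end{defi}

\begin{lemma}\label{width}
$\N_{n,k}$ is local, of width less than $\log_{k-1}n+14$.
\end{lemma}
\begin{proof}
Each of (K1)--(K6) asserts the occurrence of one of finitely many patterns. For (K1)--(K5) these patterns have at most $5$ formulas, even if they must also display that $\gamma$ is binary. For (K6) they have $3\lambda+3\leq6\ell$ formulas.

Hence the violations of (N1), (N2), (N3) and (N4) are the occurrences of finitely many patterns, with at most $6\ell+1$, $5$, $12\ell+1$ and $3m+6$ formulas, respectively. If $m=2$, the width is at most $13$. If $m\geq3$, it is at most $3m+10$, because $4\ell\leq m+3$. In that case $(k-1)^{3(m-1)}<2N<(k-1)n$, so $3m<\log_{k-1}n+4$.
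\end{proof}

\begin{lemma}\label{closure}
In a row of $\N_{n,k}$ on $S$, if $\delta_1\#\delta_2\in S$ and $\delta_1,\delta_2$ are certified, then $\delta_1\#\delta_2$ is certified.
\end{lemma}
\begin{proof}
If $\delta_1\#\delta_2$ is deep, it satisfies (K1) or (K4), by (N3). Otherwise neither $\delta_i$ is binary. Then each $\delta_i$ is certified by one of (K1)--(K3), and (K5) applies.
\end{proof}

\begin{lemma}\label{Nanalytic}
$\N_{n,k}$ is analytic.
\end{lemma}
\begin{proof}
Let $\mu$ be a row on $S$, and let $\gamma$ be as in Lemma~\ref{onestep}. We first decide whether $\gamma$ is true. A variable is true. A binary formula follows the classical table. A negation $\neg\delta$ is false if $\delta$ is true and certified in $\mu$, and is true otherwise.

If $\gamma$ is false, its value is $0$. If it is true, we give it the value prescribed by (N4) if there is one, and the value $1$ otherwise. At most one value is prescribed, since a member of $B_{m+1}(\alpha)$ determines $\alpha$ and its position in the block. Call the extension $\mu'$. It respects the multioperations and satisfies (N4).

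We claim that a formula of $S$ certified in $\mu'$ is already certified in $\mu$. Since $\gamma$ is not a subformula of any member of $S$, it can enter a new certificate only through (K2), either directly or inside (K5). In that case $\gamma=\neg\delta$ is false, so $\delta$ was certified in $\mu$. This settles the direct use of (K2). If (K5) applies to $\delta_1\#\delta_2\in S$ in $\mu'$, it follows that both $\delta_i$ were certified in $\mu$. Then so was $\delta_1\#\delta_2$, by Lemma~\ref{closure}. This proves the claim.

It remains to check the instances of (N1)--(N3) whose conclusion concerns $\gamma$. Restriction (N1) holds by the claim and the choice of $\gamma$'s truth. Restriction (N3) holds because a deep formula belongs to no block, and so receives $0$ or $1$. For (N2), let $\gamma=\neg\delta$, where $\delta=\neg z(\alpha)$ and $z(\alpha)$ is true. If $\delta$ is false, then $\gamma$ is true. If $\delta$ is true, it satisfies none of (K1)--(K3) in $\mu$, and (K4)--(K6) concern only binary formulas. So $\delta$ is not certified, and again $\gamma$ is true.
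\end{proof}

\begin{lemma}\label{Nsound}
The true formulas of any valuation of $\N_{n,k}$ define a $C_n$-bivaluation.
\end{lemma}
\begin{proof}
In a valuation, a formula is certified iff it is consistent, by (N1), (K1) and (K2). The multioperations give (V1) and (V2). If $\alpha$ is false, then $\neg\alpha$ is true and certified by (K3), so $\neg\neg\alpha$ is false. This is (V3). Lemma~\ref{closure} gives (V4), and (N2) is (V5).

Suppose that (V6) fails, so that some $z_N(\alpha)$ is inconsistent. By Lemma~\ref{chain}(b), the blocks $B_1(\alpha),\ldots,B_N(\alpha)$ spell letters $u_1,\ldots,u_N$. By (N4), these are the first $N$ terms of an $f$-sequence $u$. Put $i=H(u)-\ell$. Since $H(u)\leq N$, the blocks $B_1(\alpha^i),\ldots,B_\ell(\alpha^i)$ all spell $o$. So $z_\lambda(\alpha^i)=z_{i+\lambda}(\alpha)$ is certified by (K6), and is therefore consistent. But $i+\lambda=H(u)+N-H^*\leq N$, which contradicts Lemma~\ref{chain}(b).
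\end{proof}

\begin{lemma}\label{Ncomplete}
Every $C_n$-bivaluation $\bv$ arises in this way from a valuation of $\N_{n,k}$.
\end{lemma}
\begin{proof}
Fix an $f$-sequence $u$ with $H(u)=H^*$. By Lemma~\ref{roots}, a member of a block belongs to exactly one block $B_j(\alpha)$ with $\alpha$ a root, and in exactly one position. Define $\nu$ as follows.
\begin{itemize}
\item[--] A formula that is false in $\bv$ receives $0$.
\item[--] A true member of $B_j(\alpha)$, with $\alpha$ a root, receives the corresponding coordinate of $u_j$.
\item[--] Any other true formula receives $1$ if it is consistent, and $2$ if it is inconsistent.
\end{itemize}
Then $\nu$ respects the multioperations and satisfies (N2) and (N4).

We claim that every formula certified in $\nu$ is consistent. This is immediate for (K1) and (K2). It follows from (V3) for (K3), and then from (V4) for (K5). For (K4), it holds because deep formulas belong to no block. For (K6), write the formula as $z_\lambda(\alpha^i)$, with $\alpha$ a root. Then $u_{i+1}\ldots u_{i+\ell}=o^\ell$, so $i+\ell\geq H^*$ and $i+\lambda\geq N=n-1$. Thus $z_{i+\lambda}(\alpha)$ is consistent, by Lemma~\ref{chain}(c).

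The claim gives (N1). Together with (V4) and the definition of $\nu$ on deep formulas, it also gives (N3).
\end{proof}

\begin{theorem}\label{fixedk}
For all $n\geq1$ and $k\geq3$, the logic $C_n$ has a $(k,r)$-semantics with $r<\log_{k-1}n+14$.
\end{theorem}
\begin{proof}
For $n\leq4$ take $\T_n$, which has width at most $12$. For $n\geq5$ take $\N_{n,k}$. It is local of the required width and analytic, by Lemmas~\ref{width} and~\ref{Nanalytic}. It characterizes $C_n$ by Lemmas~\ref{Nsound} and~\ref{Ncomplete} and Theorem~\ref{LAthm}.
\end{proof}

\subsection{The optimal bounds}

Recall that $w(n,k)$ is the least $r$, and $v(n,r)$ the least $k$, for which $C_n$ has a $(k,r)$-semantics.

\begin{theorem}[Optimal RNmatrices for da Costa's hierarchy]\label{main}
Let $1\leq n<\omega$.
\begin{itemize}
\item[(1)] The least number of values of an analytic local RNmatrix for $C_n$ is $3$.
\item[(2)] For every $k\geq3$, \ $\log_{k-1}n+1<w(n,k)<\log_{k-1}n+14$.
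\item[(3)] For every $r\geq3$, \ $\frac12\,n^{1/(r-2)}<v(n,r)\leq45\,n^{1/(r-2)}$.
\item[(4)] $C_\omega$ has no analytic local RNmatrix.
\end{itemize}
\end{theorem}
\begin{proof}
Item (1) combines Theorems~\ref{Tn} and~\ref{two}, and item (4) follows from Theorem~\ref{omega}. The upper bounds in (2) and (3) are Theorems~\ref{fixedk} and~\ref{fixedr}.

For the lower bounds, suppose that $C_n$ has a $(k,r)$-semantics. Then $k\geq3$, so $\lceil r/3\rceil\leq2^{r-2}\leq(k-1)^{r-2}$. Theorem~\ref{count} now gives
\[
n<2(k-1)^{r-2}\leq(k-1)^{r-1}.
\]
Hence $r>\log_{k-1}n+1$ and $k>(n/2)^{1/(r-2)}\geq\frac12\,n^{1/(r-2)}$.
\end{proof}

\section{Final remarks}\label{final}

The number $n+2$ is exactly right for restrictions of the shape chosen in~\cite{CT} (Proposition~\ref{shape}), but it depends on that shape. Among all analytic local RNmatrices, every finite level of the hierarchy needs three values and no more. What necessarily grows with $n$ is the quantity $r\log(k-1)$, which measures the information that a single restriction can inspect. The deductive limit, on finite sets of premises, is again three-valued, and it needs only width $4$. The calculus $C_\omega$ lies outside the method altogether.

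Theorem~\ref{main} does not give the exact values of $w(n,k)$ and $v(n,r)$. We have not tried to optimize the constants $14$ and $45$. Also, width bounds the size of each forbidden pattern and not their number, so for calculation by hand $\T_n$ is simpler than the RNmatrices of Section~\ref{upper}.

Finally, Theorems~\ref{two} and~\ref{omega} use only the set of theorems of the logic, whereas Theorem~\ref{count} uses derivability from premises. We do not know whether the base $k-1$ in its bound remains correct for RNmatrices that are only required to capture the theorems of $C_n$.

\end{document}
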